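\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\re{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\e{\varepsilon}
\def\D{\Delta}
\def\Sg{\Sigma}
\def\law{{\mathcal L}}
\def\JJ{{\mathcal J}}
\def\GG{{\mathcal G}}
\def\RR{{\mathcal R}}
\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\tA{\widetilde{\mathcal A}_n}
\def\DN{{\rm DN}}
\def\dtv{d_{\rm TV}}
\def\tr{{\rm Tr}\,}
\def\ej{e^{(j)}}
\def\Jm{J_{\max}}
\def\nS#1{|#1|_{\Sg}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Multivariate approximation in total variation:\\ the exact order of the error}
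\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour, Luczak \& Xia bound the total variation distance between the law of a
random vector in~$\Z^d$ and the equilibrium distribution of a Markov jump
process, or a discrete normal distribution. Their bound involves a smoothness
parameter~$\e_1$ and three parameters $\e_{20},\e_{21},\e_{22}$ that measure the
error in a Stein identity, and it carries a factor $\log n$ and powers of~$d$ up
to~$d^4$. We show that the same hypotheses imply a bound of order
\[
 d\e_1+\e_{20}\log(e+d/\e_{20})+\e_{21}+\e_{22}\log(e+1/\e_{22}),
\]
with a constant that depends on neither $n$ nor~$d$, and that each of the four
terms is best possible for every $d\ge2$. Thus the logarithm cannot be removed
from the general theorem. It can be removed from the application to
equilibrium distributions of density dependent Markov jump processes, for which
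we obtain the rate $O(n^{-1/2})$.
\end{abstract}

\section{Introduction}\label{intro}

For integer valued random variables, Stein's method often gives approximations in
total variation that are as accurate as the Berry--Esseen theorem
(Barbour \& Xia, 1999; R\"ollin, 2005; Fang, 2014). Socoll \& Barbour (2010) prove
a result of this kind for the equilibrium distributions of Markov population
processes on~$\Z$. The corresponding theory for random vectors is due to Barbour,
Luczak \& Xia (2018a,b), referred to below as [BLX1] and [BLX2]. Their bounds lose
a logarithmic factor, and they grow quickly with the dimension. In this paper, we
determine how much of this loss is unavoidable.

Let $c\in\re^d$, let $A$ be a matrix whose eigenvalues have negative real parts,
and let $\sigma^2$ be positive definite. Define $\Sg$ by
\begin{equation}\label{lyap}
 A\Sg+\Sg A^T+\sigma^2=0,
\end{equation}
and put $\nS{x}:=|\Sg^{-1/2}x|$. With $\D_jh(w):=h(w+\ej)-h(w)$ and
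$\D^2h:=(\D_j\D_kh)_{j,k}$, the Stein operator of [BLX1] is
\[
 \tA h(w):=\frac n2\tr(\sigma^2\D^2h(w))+\D h(w)^TA(w-nc),\qquad w\in\Z^d.
\]
Their main result, Theorem~4.8, concerns random vectors~$W$ in~$\Z^d$ such that
\begin{itemize}
\item[(i)] $\ex\nS{W-nc}^2\le dvn$;
\item[(ii)] $\dtv(\law(W),\law(W+\ej))\le\e_1$ for $1\le j\le d$;
\item[(iii)] for all functions $h$,
\[
 |\ex\{\tA h(W)I[\nS{W-nc}\le n\eta]\}|
 \le\e_{20}\|h\|+\e_{21}n^{1/2}\|\D h\|+\e_{22}n\|\D^2h\|.
\]
\end{itemize}
The norms in~(iii) are the largest absolute values of the entries over a ball
$\nS{w-nc}\le n\eta'$, with $\eta'>\eta$. (In their notation, $\eta=\delta'/3$ and
$\eta'=\tilde\delta_0/4$. We omit a factor $d^{-1}\tr\sigma^2$, which can be made
equal to~$1$ by a change of time scale.) The conclusion is that, for $n\ge d^4$
large enough,
\begin{equation}\label{old}
 \dtv(\law(W),\Pi_n^\delta)\le
 C\,(d^3n^{-1/2}+d^4\e_1+\e_{20}+d^{1/4}\e_{21}+d^{1/2}\e_{22})\log n .
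\end{equation}
Here $\Pi_n^\delta$ is the equilibrium distribution of an `elementary' Markov jump
process associated with $(c,A,\sigma^2)$, restricted to a ball of
radius~$n\delta$. In [BLX2, Theorems 2.3 and~2.4], $\Pi_n^\delta$ is replaced by
the discrete normal distribution $\DN:=\DN_d(nc,n\Sg)$, obtained by rounding the
coordinates of an ${\mathcal N}_d(nc,n\Sg)$ vector to the nearest integers.
Barbour \& Xia (2019) apply the result to locally dependent sums. All these bounds
contain the factor $\log n$, and we know of no later improvement of~\eqref{old}.

We prove that the right hand side of~\eqref{old} can be replaced by $C\EE$, where
\begin{equation}\label{new}
 \EE:=d\e_1+\e_{20}\log(e+d/\e_{20})+\e_{21}+\e_{22}\log(e+1/\e_{22}).
\end{equation}
This is Theorem~\ref{main} for the discrete normal distribution, and
Theorem~\ref{mainPi} for~$\Pi_n^\delta$. No relation between $n$ and~$d$ is
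needed, and Condition~(iii) is used only in a weaker form. Conversely,
Theorem~\ref{lower} shows that, for $d\ge2$, the distance can be as large as an
absolute constant times $\min\{1,\EE\}$, whenever the four parameters exceed a
suitable $d$-dependent multiple of~$n^{-1/2}$. In particular, if all of them are of
order~$n^{-1/2}$, the error can really be of order $n^{-1/2}\log n$.

The term in~$\e_{22}$ needs its logarithm because (iii) controls the error in the
diffusion matrix only in~$L^1$. In applications, this error is often controlled
in~$L^2$, and we show that the logarithm then disappears. For the density
dependent Markov jump processes of [BLX1, Theorem~5.3], the rate
$O(n^{-1/2}\log n)$ becomes $O(n^{-1/2})$, and the same is true of the graph
colouring example of [BLX2]. We do not address the logarithm in the local
dependence theorems of Barbour \& Xia (2019).

The proof of~\eqref{old} rests on uniform bounds for the solutions of a discrete
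Stein equation. We smooth~$W$ instead, and use the generator method (Barbour,
1988; G\"otze, 1991) for an Ornstein--Uhlenbeck process. The difference between
the smoothed density and the normal density is then essentially a second order
Riesz transform of the error in the Stein identity. This transform is unbounded
on~$L^1$, but it is of weak type $(1,1)$. That is enough, because total variation
distance can be computed from the set where the ratio of the densities lies
between $0$ and~$1$. The idea of combining a weak type estimate with positivity is
used for another purpose by De Philippis \& Rindler (2016). To obtain a weak type
constant free of~$d$, we use the obstacle method of Ouyang, Spector \& Stockdale
(2026). It has been applied to the first order Gaussian Riesz transform by
Guti\'errez \& Manfredi (2026); see also Chen, Chewi, Lu \& Zhang (2026) for
related work in Gauss space. We need a version for matrix valued functions and
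non-reversible generators, which we prove in full. Finally, the cost of returning
to the lattice is bounded by the geometric mean of $d\e_1$ and the distance being
estimated, using an inequality for Fisher information.

The diffusion is studied in Section~\ref{diffusion}, and the main theorem is proved
in Section~\ref{stein}. Markov jump processes are treated in Section~\ref{mjp},
and lower bounds in Section~\ref{sharp}. Three proofs are deferred to
Section~\ref{tech}.

\section{The analysis of the limiting diffusion}\label{diffusion}

\subsection{Main assumptions}

Throughout, $n,d\ge1$, equation~\eqref{lyap} holds, and $M\ge1$ satisfies the
following assumption.
\begin{description}
\item[Assumption M.] The spectral norm $\|A\|$ is at most~$M$, and the eigenvalues
of $\sigma^2$ and~$\Sg$ lie in $[1/M,M]$.
\end{description}
If time is scaled so that $\tr\sigma^2=d$, then $M$ can be taken to be a continuous
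function of the quantities on which the constant in~\eqref{old} depends. Unless
otherwise stated, $C$ denotes a constant depending only on $M$, $v$ and~$\eta$,
whose value may change from line to line.

We write $|\cdot|$ and $\ip\cdot\cdot$ for the Euclidean norm and inner product,
for matrices as well as for vectors. The $L^p$ norm of~$|f|$ is denoted by
$\|f\|_p$ for Lebesgue or counting measure, and by $\|f\|_{p,\gamma}$ for the
standard normal distribution~$\gamma$. The densities of
${\mathcal N}_d(0,r^2I)$ and ${\mathcal N}_d(nc,n\Sg)$ are $\varphi_r$
and~$\gamma_n$, and $Z\sim\gamma$. The class~$\GG$ consists of the smooth
functions on~$\re^d$ that are bounded together with each of their derivatives. We
put $\Lambda(x):=x\log(e+1/x)$. This function is increasing and subadditive, and
$\Lambda(x)\le C(x+x^{3/4})$.

The Ornstein--Uhlenbeck generator
\[
 L_ng(y):=\frac n2\tr(\sigma^2\nabla^2g(y))+\nabla g(y)^TA(y-nc)
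\]
has equilibrium density~$\gamma_n$; let $(P_t)$ be its semigroup. In the
standardized coordinates $x=(n\Sg)^{-1/2}(y-nc)$, it becomes
\begin{equation}\label{Ldef}
 L=\sum_{i,j}B_{ij}\,\partial_j^*\partial_i,\qquad
 B:=\Sg^{-1/2}A\Sg^{1/2},
\end{equation}
where $\partial_j^*:=x_j-\partial_j$ is the adjoint of~$\partial_j$
in~$L^2(\gamma)$. By~\eqref{lyap},
\begin{equation}\label{alpha}
 x^TBx\le-\alpha|x|^2,\qquad\alpha:=1/(2M^2).
\end{equation}
In these coordinates, $P_t\phi(x)=\ex\phi(e^{tB}(x+N_t))$, where $N_t$ is centred
normal with covariance matrix $e^{-tB}e^{-tB^T}-I\ge(e^{2\alpha t}-1)I$. Hence
$P_t\phi$ is the convolution of a function bounded by $\|\phi\|_\infty$ with
$\varphi_r$, for $r^2=e^{2\alpha t}-1$. In the original coordinates, similarly,
\begin{equation}\label{mehler}
 P_t\phi=\chi_t*\varphi_{r_t},\qquad\|\chi_t\|_\infty\le\|\phi\|_\infty,\qquad
 r_t^2:=nM^{-1}(e^{2\alpha t}-1).
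\end{equation}
If $\|\chi\|_\infty\le1$, then differentiating the kernel and using Bessel's
inequality gives
\begin{equation}\label{bessel}
 \|\nabla(\chi*\varphi_r)\|_\infty\le r^{-1},\qquad
 \|\nabla^2(\chi*\varphi_r)\|_\infty\le\sqrt2\,r^{-2}.
\end{equation}
Our test functions are
\begin{equation}\label{test}
 g_{\phi,T}:=-\int_0^TP_t\phi\,dt,\qquad
 \phi\in\GG,\quad\|\phi\|_\infty\le1,\quad0<T<\infty.
\end{equation}
They belong to~$\GG$, and $L_ng_{\phi,T}=\phi-P_T\phi$. By \eqref{mehler}
and~\eqref{bessel},
\begin{equation}\label{factors}
 \|g_{\phi,T}\|_\infty\le T,\qquad\|\nabla g_{\phi,T}\|_\infty\le Cn^{-1/2}.
\end{equation}

\subsection{A weak type inequality}

Let $\HH_k\subset L^2(\gamma)$ be spanned by the Hermite polynomials of total
degree~$k$. By~\eqref{Ldef}, $L$ maps $\HH_k$ into itself. For $g\in\HH_k$,
\[
 -\int gLg\,d\gamma\ge\alpha\|\nabla g\|_{2,\gamma}^2=\alpha k\|g\|_{2,\gamma}^2,
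 \qquad\|\nabla^2g\|_{2,\gamma}^2=k(k-1)\|g\|_{2,\gamma}^2 .
\]
Hence $L$ maps the Sobolev space $W^{2,2}(\gamma)$ onto the functions of mean zero
in~$L^2(\gamma)$, and $\|\nabla^2g\|_{2,\gamma}\le\alpha^{-1}\|Lg\|_{2,\gamma}$.
So, for each $d\times d$ matrix valued $F\in L^2(\gamma)$, there is a unique
function $\RR F\in L^2(\gamma)$ of mean zero such that
\begin{equation}\label{Rdef}
 \int\RR F\,Lg\,d\gamma=\int\ip F{\nabla^2g}\,d\gamma,\qquad g\in W^{2,2}(\gamma),
\end{equation}
and $\|\RR F\|_{2,\gamma}\le\alpha^{-1}\|F\|_{2,\gamma}$. The next lemma, proved in
Section~\ref{pf-obstacle}, is the analogue for~$\RR$ of the decomposition of
Ouyang, Spector \& Stockdale (2026).

\begin{lemma}\label{obstacle}
For each matrix valued $F\in L^2(\gamma)$ and each $\lambda>0$, there are a
function~$G$ and a set~$\Omega$ such that
\[
 |G|\le\lambda,\qquad\|G\|_{1,\gamma}\le\|F\|_{1,\gamma},\qquad
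 \lambda\gamma(\Omega)\le\|F\|_{1,\gamma},
\]
and such that $\RR F=\RR G$ almost everywhere outside~$\Omega$.
\end{lemma}

\begin{corollary}\label{weak}
For $F\in L^2(\gamma)$, we have
$\int\min\{1,|\RR F|\}\,d\gamma\le C\Lambda(\|F\|_{1,\gamma})$.
\end{corollary}

\begin{proof}
Take $\lambda=\alpha t$ in the lemma. Since
$\|G\|_{2,\gamma}^2\le\lambda\|F\|_{1,\gamma}$, Chebyshev's inequality gives
\[
 \gamma\{|\RR F|>t\}\le\gamma(\Omega)+(\alpha t)^{-2}\|G\|_{2,\gamma}^2
 \le2(\alpha t)^{-1}\|F\|_{1,\gamma}.
\]
Now integrate the minimum of this bound and~$1$ over $0<t<1$.
\end{proof}

\subsection{From Stein identities to total variation}

The following proposition is the basis of all our upper bounds. It allows two
kinds of second order error, one measured in~$L^1$ and one in~$L^2$.

\begin{proposition}\label{cont}
Let $Y$ have density~$q$, with $\ex\nS{Y-nc}^2\le dvn$. Suppose that
\begin{equation}\label{identity}
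 \ex L_ng(Y)=\Theta(g)+n\int\ip{F+\sqrt q\,H}{\nabla^2g}\,dy,\qquad g\in\GG,
\end{equation}
for matrix valued $F\in L^1$ and $H\in L^2$, and that
$|\Theta(g_{\phi,T})|\le\theta+\e T$ for all the functions in~\eqref{test}. Then
\[
 \|q-\gamma_n\|_1\le C\{\theta+\e\log(e+d/\e)+\Lambda(\|F\|_1)+\|H\|_2\}.
\]
\end{proposition}

\begin{proof}
We may assume that $\e>0$. Use standardized coordinates, let $f$ be the density
of the standardized vector with respect to~$\gamma$, and put
$D:=\|f-1\|_{1,\gamma}=\|q-\gamma_n\|_1$. The last term in~\eqref{identity} takes
the form $\int\ip{F^0+\sqrt fH^0}{\nabla^2g}\,d\gamma$, where
$\|F^0\|_{1,\gamma}\le M\|F\|_1$ and $\|H^0\|_{2,\gamma}\le M\|H\|_2$. Write
$F^0+\sqrt fH^0=K+H^0$. Since $(\sqrt f-1)^2\le|f-1|$, we have
\begin{equation}\label{Kbound}
 \|K\|_{1,\gamma}\le M(\|F\|_1+\sqrt D\,\|H\|_2).
\end{equation}

Fix $\tau>0$ and $T:=\alpha^{-1}\log(e+d/\e)$. For $\psi\in\GG$ with
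$\|\psi\|_\infty\le1$, take $g:=g_{\phi,T}$ with $\phi:=P_\tau\psi$.
By~\eqref{bessel}, $\|\nabla^2g\|_\infty$ is bounded uniformly in~$\psi$. Hence we
can truncate~$K$ to a bounded function~$K'$, with $|K'|\le|K|$, such that
$|\int\ip{K-K'}{\nabla^2g}\,d\gamma|\le\e$ for all~$\psi$.

Let $w\in W^{2,2}(\gamma)$ solve $Lw=\psi-\int\psi\,d\gamma$. Then $g$ differs from
$(P_\tau-P_{\tau+T})w$ by a constant, and
$\nabla^2P_tw=e^{tB^T}(P_t\nabla^2w)e^{tB}$. For matrix valued~$N$, define
\[
 N_t:=e^{tB}(P_t^*N)e^{tB^T},\qquad\widetilde N:=N_\tau-N_{\tau+T},
\]
where $P_t^*$ is the adjoint of~$P_t$ with respect to~$\gamma$. Because $P_t^*$ is
a Markov operator preserving~$\gamma$ and $\|e^{tB}\|\le1$, we have
$\|\widetilde N\|_{p,\gamma}\le2\|N\|_{p,\gamma}$ for $p=1,2$. By~\eqref{Rdef},
$\int\ip N{\nabla^2g}\,d\gamma=\int\psi\,\RR\widetilde N\,d\gamma$ for
$N\in L^2(\gamma)$. Thus \eqref{identity} gives
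\[
 \Bigl|\int\psi\,\{P_\tau^*f-1-\RR\widetilde{K'}-\RR\widetilde{H^0}\}\,d\gamma\Bigr|
 \le\theta+\e T+\e+\Bigl|\int(f-1)P_{\tau+T}\psi\,d\gamma\Bigr| .
\]
The function $P_{\tau+T}\psi$ has Lipschitz constant at most
$(e^{2\alpha T}-1)^{-1/2}\le2\e/d$, and $\int|x|(f+1)\,d\gamma\le C\sqrt d$. So the
last term is at most $C\e$. Since $\psi$ is arbitrary, the function in braces has
$L^1(\gamma)$ norm at most $\theta+C\e T$.

We now use positivity. As $P_\tau^*f$ is a probability density,
$(1-P_\tau^*f)_+\le1$, and
\begin{align*}
 \tfrac12\|P_\tau^*f-1\|_{1,\gamma}&=\int(1-P_\tau^*f)_+\,d\gamma\\
 &\le\theta+C\e T+\|\RR\widetilde{H^0}\|_{2,\gamma}
   +\int\min\{1,|\RR\widetilde{K'}|\}\,d\gamma .
\end{align*}
Apply Corollary~\ref{weak} and~\eqref{Kbound}, and let $\tau\to0$. Since
$D\le\liminf_{\tau\to0}\|P_\tau^*f-1\|_{1,\gamma}$, this yields
\[
 D\le C\{\theta+\e T+\|H\|_2+\Lambda(\|F\|_1)+\Lambda(\sqrt D\,\|H\|_2)\}.
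\]
Because $D\le2$, the last term is at most $C(\|H\|_2+D^{1/4}\|H\|_2^{3/4})$.
Young's inequality now allows the dependence on~$D$ to be moved to the left hand
side.
\end{proof}

\section{Stein's method based on the diffusion}\label{stein}

\subsection{Smoothing}

Let $W$ have distribution~$\mu$ on~$\Z^d$. Let $b$ be the indicator of
$[-\frac12,\frac12)^d$, let $U$ have density~$b$, and take $W$, $U$ and~$Z$ to be
independent. We write $p$ for the density of $W+U$, and $q=p*\varphi_1$ for that
of $Y:=W+U+Z$. For integrable~$u$, define
\[
 s(u):=\sum_{j=1}^d\sup_{t\ne0}|t|^{-1}\|u(\cdot+t\ej)-u\|_1 .
\]
Since $p$ is constant on unit cubes, $s(p)=\sum_j\|\D_j\mu\|_1$. Rounding
maps $p$ to~$\mu$ and $\gamma_n$ to~$\DN$. Hence
\begin{equation}\label{round}
 2\dtv(\mu,\DN)\le\|p-\gamma_n\|_1\le s(p)+\|q-\gamma_n\|_1 .
\end{equation}
Note also that, under Condition~(i), $\ex\nS{Y-nc}^2\le d(v+2M)n$.

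For $u\ge0$, let $I(u):=\int|\nabla u|^2/u$ denote the Fisher information.

\begin{lemma}\label{fisher}
There is an absolute constant~$C$ such that, for all integrable~$u$ and all $r>0$,
\[
 {\rm(a)}\quad\|\nabla(u*\varphi_r)\|_1\le C\{\|u\|_1s(u)/r\}^{1/2};\qquad
 {\rm(b)}\quad I(q)\le C\sum_{j=1}^d\|\D_j\sqrt\mu\|_2^2 .
\]
\end{lemma}

\begin{proof}
Suppose first that $u\ge0$, and put $u_r:=u*\varphi_r$. If $Z'$ is obtained
from~$Z$ by changing the sign of~$Z_j$, then
\[
 \partial_ju_r(y)=(2r)^{-1}\ex\{Z_j(u(y+rZ)-u(y+rZ'))\}.
\]
Factorize the difference as a difference of squares. The Cauchy--Schwarz
inequality then gives
\[
 (\partial_ju_r(y))^2\le
 r^{-2}u_r(y)\,\ex\{Z_j^2(\sqrt u(y+rZ)-\sqrt u(y+rZ'))^2\},
\]
so that
\begin{equation}\label{hell}
 I(u_r)\le r^{-2}\sum_{j=1}^d\ex\{Z_j^2\,\|\sqrt u(\cdot+2rZ_j\ej)-\sqrt u\|_2^2\}.
\end{equation}
Since $(\sqrt x-\sqrt y)^2\le|x-y|$, it follows that $I(u_r)\le Cs(u)/r$. Together
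with $\|\nabla u_r\|_1^2\le\|u\|_1I(u_r)$, this proves~(a) for $u\ge0$. In general,
apply it to $u_+$ and~$u_-$, noting that $s(u_\pm)\le s(u)$. For~(b), take $u=p$
and $r=1$ in~\eqref{hell}, and use
$\|\sqrt p(\cdot+t\ej)-\sqrt p\|_2\le(1+|t|)\|\D_j\sqrt\mu\|_2$.
\end{proof}

Differences are averages of translates of derivatives. Indeed,
\begin{equation}\label{SS}
 \D_j=S_j\partial_j,\qquad\D_j-\partial_j=S_j'\partial_j^2,
\end{equation}
where $S_j\psi:=\int_0^1\psi(\cdot+t\ej)\,dt$ and
$S_j'\psi:=\int_0^1(1-t)\psi(\cdot+t\ej)\,dt$. Different entries of a gradient or
Hessian are thus translated in different directions. The following observation
prevents this from introducing factors of~$d$. Let
$S\psi=\int\psi(\cdot+a)\,\kappa(da)$, where $\kappa$ is a measure of mass at
most~$1$ on $\{|a|\le2\}$. For $r\ge1/2$ and bounded~$\psi$, a Gaussian change of
measure gives
\begin{equation}\label{shift}
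 S(\psi*\varphi_r)(y)=\ex\{m_S\,\psi(y+rZ)\},\qquad\ex m_S^2\le e^{16},
\end{equation}
where $m_S:=\int\exp\{a^TZ/r-|a|^2/(2r^2)\}\,\kappa(da)$. In particular,
\begin{equation}\label{shift2}
 \{S(\psi*\varphi_r)\}^2\le e^{16}\,\psi^2*\varphi_r .
\end{equation}

\subsection{Reducing the generator}

For $g\in\GG$, put $h(w):=\ex g(w+U+Z)$, $w\in\re^d$. Then
\begin{equation}\label{LY}
 \ex L_ng(Y)=\ex L_nh(W)+\ex\{\nabla g(Y)^TA(U+Z)\},
\end{equation}
and the last term is at most $C\sqrt{d/n}$ in modulus if $g=g_{\phi,T}$,
by~\eqref{factors}. Moreover,
\begin{equation}\label{LA}
 L_nh(w)=\tA h(w)-\frac n2\DD h(w)-(\D h-\nabla h)(w)^TA(w-nc),
\end{equation}
where $\DD:=\sum_{j,k}\sigma^2_{jk}(\D_j\D_k-\partial_j\partial_k)$. The two lemmas
below control the term in~$\DD$.

\begin{lemma}\label{third}
If $u$ is integrable, $\|\chi\|_\infty\le1$ and $r\ge1$, then
\[
 \Bigl|\int u\,\DD(\chi*\varphi_r)\Bigr|\le Cr^{-2}\|\nabla(u*\varphi_{r/2})\|_1 .
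\]
\end{lemma}

\begin{proof}
By the symmetry of~$\sigma^2$ and~\eqref{SS},
\[
 \DD=\sum_{j,k}\sigma^2_{jk}(\D_j-\partial_j)(\D_k+\partial_k)=\sum_j\partial_jV_j,
 \qquad V_j:=\sum_k\sigma^2_{jk}S_j'(S_k+1)\partial_j\partial_k .
\]
With $\psi:=\chi*\varphi_{r/\sqrt2}$, integration by parts shows that the integral
is equal to
\[
 -\sum_j\int\partial_j(u*\varphi_{r/2})\,V_j(\psi*\varphi_{r/2}).
\]
Now $\sum_k(\sigma^2_{jk})^2\le M^2$, and \eqref{shift2} applies to
$S_j'(S_k+1)$. Hence, using~\eqref{bessel},
\[
 \sum_j\{V_j(\psi*\varphi_{r/2})\}^2\le M^2e^{16}\,|\nabla^2\psi|^2*\varphi_{r/2}
 \le Cr^{-4}.
\]
The lemma follows from the Cauchy--Schwarz inequality in the index~$j$.
\end{proof}

\begin{lemma}\label{reduce}
If $g=g_{\phi,T}$ is as in~\eqref{test}, then
\[
 n|\ex\DD h(W)|\le C\sqrt{d/n}+C\{\|p-\gamma_n\|_1\,(s(p)+dn^{-1/2})\}^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\rho_t^2:=1+r_t^2$. By~\eqref{mehler},
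\[
 \ex\DD h(W)=-\int_0^T\!\!\int p\,\DD(\chi_t*\varphi_{\rho_t})\,dy\,dt .
\]
We split $p$ as $(p-\gamma_n)+\gamma_n$. Since $s(\gamma_n)\le Cdn^{-1/2}$,
Lemmas \ref{third} and~\ref{fisher}(a) bound the contribution of $p-\gamma_n$ by
\[
 C\{\|p-\gamma_n\|_1(s(p)+dn^{-1/2})\}^{1/2}\int_0^\infty\rho_t^{-5/2}\,dt .
\]
The integral is at most $C/n$, because $\rho_t^2\ge1+2\alpha nt/M$.

For the other part, write $\gamma_n=\gamma'*\varphi_R$, where $R^2:=n/(2M)$ and
$\gamma'$ is a normal density with covariance matrix at least $R^2I$. Then
$\|\nabla\gamma'\|_1\le\sqrt d/R$. Transfer $\varphi_R$ to the other factor, and
apply Lemma~\ref{third} with $u=\gamma'$ and $r^2=R^2+\rho_t^2$. The contribution is
at most
\[
 C\sqrt{d/n}\int_0^\infty(R^2+r_t^2)^{-1}\,dt\le Cn^{-1}\sqrt{d/n}.\qedhere
\]
\end{proof}

\subsection{Total variation approximation}

We can now prove the main theorem. The norms in its third condition are suprema
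of Euclidean norms over all of~$\Z^d$. They are at least as large as those used in
[BLX1], so that the condition is implied by Condition~(iii) of
Section~\ref{intro}.

\begin{theorem}\label{main}
Suppose that Assumption~M holds, and let $v,\eta>0$. Let $W$ be a random vector
in~$\Z^d$ such that, for some $n\ge1$ and $\e_1,\e_{20},\e_{21},\e_{22}>0$,
\begin{itemize}
\item[\rm(i)] $\ex\nS{W-nc}^2\le dvn$;
\item[\rm(ii)] $\dtv(\law(W),\law(W+\ej))\le\e_1$ for $1\le j\le d$;
\item[\rm(iii)] for all finitely supported $h\colon\Z^d\to\re$,
\[
 |\ex\{\tA h(W)I[\nS{W-nc}\le n\eta]\}|\le
 \e_{20}\|h\|_\infty+\e_{21}n^{1/2}\|\D h\|_\infty+\e_{22}n\|\D^2h\|_\infty .
\]
\end{itemize}
Then, for a constant~$C$ depending only on $M$, $v$ and~$\eta$,
\[
 \dtv(\law(W),\DN_d(nc,n\Sg))\le
 C\{d\e_1+\e_{20}\log(e+d/\e_{20})+\e_{21}+\e_{22}\log(e+1/\e_{22})\}.
\]
\end{theorem}

\begin{proof}
By~(i), there is a~$j$ with $\ex(W_j-nc_j)^2\le Mvn$. By~(ii),
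$\pr[W_j=k]=\pr[W_j\le k]-\pr[W_j+1\le k]\le\e_1$ for all~$k$. Chebyshev's
inequality thus gives $(4\sqrt{Mvn}+1)\e_1\ge3/4$, so that
\begin{equation}\label{e1}
 n^{-1/2}\le C\e_1 .
\end{equation}

We next remove the truncation. By (i) and~\eqref{e1},
\[
 \pr[\nS{W-nc}>n\eta]\le dv/(n\eta^2)\le Cd\e_1,
\]
and we may assume that this probability is at most~$1/2$. The ball meets each line
parallel to a coordinate axis in an interval. Replacing a non-negative summable
sequence by zero outside an interval does not increase its variation. Hence, if
$W$ is conditioned to lie in the ball, then (i)--(iii) continue to hold with $v$
and the~$\e$'s doubled. It is therefore enough to treat the case in which $W$ takes
all its values in the ball.

By~(iii), the Hahn--Banach theorem and the duality between $c_0$ and~$\ell^1$,
there are scalar, vector and matrix valued functions $\nu_0,\nu_1,\nu_2$
on~$\Z^d$, with $\|\nu_l\|_1\le\e_{2l}$, such that
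\begin{equation}\label{HB}
 \ex\tA h(W)=\sum_w\{\nu_0h+n^{1/2}\ip{\nu_1}{\D h}+n\ip{\nu_2}{\D^2h}\}(w).
\end{equation}
By dominated convergence, this extends from finitely supported to bounded~$h$.

Take $g\in\GG$ and $h(w)=\ex g(w+U+Z)$. By \eqref{SS} and~\eqref{shift}, there are
functions $m_j$, $m_j'$ and~$m_{jk}$ of~$Z$, with second moments at most~$e^{16}$,
such that
\begin{gather*}
 \D_jh(w)=\ex\{m_j\,\partial_jg(w+U+Z)\},\qquad
 \D_j\D_kh(w)=\ex\{m_{jk}\,\partial_j\partial_kg(w+U+Z)\},\\
 (\D_j-\partial_j)h(w)=\ex\{m_j'\,\partial_j^2g(w+U+Z)\}.
\end{gather*}
We use these formulae to write \eqref{LY}, \eqref{LA} and~\eqref{HB} in the
form~\eqref{identity}.

The term in~$\nu_2$ equals $n\int\ip F{\nabla^2g}$, where $F_{jk}$ is the density of
the signed measure $\sum_w\nu_{2,jk}(w)\,\ex\{m_{jk}I[w+U+Z\in\cdot\,]\}$. It
satisfies
\[
 \|F\|_1\le\sum_w\ex\Bigl\{\sum_{j,k}\nu_{2,jk}(w)^2m_{jk}^2\Bigr\}^{1/2}
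 \le e^8\e_{22}.
\]
The expectation of the last term in~\eqref{LA}, with its sign, equals
$n\ex\ip N{\nabla^2g(Y)}$, where $N$ is the diagonal matrix with entries
$-n^{-1}m_j'\,(A(W-nc))_j$. This is $n\int\ip{\sqrt qH}{\nabla^2g}$, for
$H(y):=\sqrt{q(y)}\,\ex(N\mid Y=y)$, and (i) gives
\[
 \|H\|_2^2\le\ex|N|^2\le Cd/n .
\]
The remaining terms make up~$\Theta(g)$. They are those in $\nu_0$, $\nu_1$
and~$\DD$, and the last term of~\eqref{LY}. We have
$\|h\|_\infty\le\|g\|_\infty$, and $\|\D h\|_\infty\le e^8\|\nabla g\|_\infty$
by~\eqref{shift2}. Put $D:=\|p-\gamma_n\|_1$, and note that $s(p)\le2d\e_1$. Then
\eqref{factors}, \eqref{e1} and Lemma~\ref{reduce} give
\[
 |\Theta(g_{\phi,T})|\le\e_{20}T+C\{\e_{21}+d\e_1+\sqrt{Dd\e_1}\}.
\]
Proposition~\ref{cont} and~\eqref{round} now show that
$D\le C\{\EE+\sqrt{Dd\e_1}\}$, with $\EE$ as in~\eqref{new}. Since
$d\e_1\le\EE$, it follows that $D\le C\EE$, and the theorem follows
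from~\eqref{round}.
\end{proof}

\section{Application: approximating a Markov jump process}\label{mjp}

Let $\JJ\subset\Z^d\setminus\{0\}$ be finite, and let $a_J>0$, $J\in\JJ$, satisfy
$\sum_Ja_JJJ^T=\sigma^2$. Write $\Jm:=\max_J|J|$ and $\D_Jm:=m(\cdot+J)-m$. Let
$\kappa$ be the smallest constant such that
\[
 \sum_{j=1}^d\|\D_jm\|_2^2\le\kappa^2\sum_{J\in\JJ}a_J\|\D_Jm\|_2^2
 \qquad\mbox{for all }m\in\ell^2(\Z^d).
\]
By the triangle inequality, $\kappa<\infty$ if each~$\ej$ is a sum of elements
of~$\JJ$. If each~$\ej$ belongs to~$\JJ$, then $\kappa^2\le\max_j1/a_{\ej}$.

We start with a bound for any distribution that is stationary under jump rates
close to~$na_J$. It has no logarithm, and needs no smoothness condition.

\begin{theorem}\label{pairs}
Let $W$ satisfy Condition~{\rm(i)}. Let $Q_J\colon\Z^d\to[0,\infty)$ be such that
$\ex\sum_JQ_J(W)\D_Jh(W)=0$ for all bounded~$h$. Put $\xi_J:=Q_J/(na_J)-1$, and
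\[
 \beta:=n^{-1/2}\ex\Bigl|\sum_JJQ_J(W)-A(W-nc)\Bigr|,\qquad
 \omega^2:=\sum_Ja_J\ex\,\xi_J(W)^2 .
\]
If $\kappa$ and $\omega$ are finite, then
\[
 \dtv(\law(W),\DN)\le C\{\sqrt{d/n}+\beta+(1+\kappa)(\sqrt d+\Jm)\,\omega\}.
\]
\end{theorem}

\begin{proof}
We first show that stationarity implies smoothness, by a discrete form of an
argument of Bogachev \& R\"ockner (1995). Put $m:=\sqrt\mu$. Take $h=\log(m+t)$
for $t>0$, use $\log x\le x-1$, and let $t\to0$. By dominated convergence, we
obtain
\[
 0\le\sum_Ja_J\sum_w(1+\xi_J)\,m\,\D_Jm .
\]
Since $\sum_wm\D_Jm=-\frac12\|\D_Jm\|_2^2$, the Cauchy--Schwarz inequality gives
$\sum_Ja_J\|\D_Jm\|_2^2\le4\omega^2$. Using $\|\D_j\mu\|_1\le2\|\D_jm\|_2$ and
Lemma~\ref{fisher}(b), we deduce that
\begin{equation}\label{smooth}
 s(p)\le4\sqrt d\,\kappa\omega,\qquad I(q)\le C\kappa^2\omega^2 .
\end{equation}

Now take $g\in\GG$ and $h(w)=\ex g(w+U+Z)$, and substitute
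\[
 \D_Jh(w)=J^T\nabla h(w)+\int_0^1(1-t)J^T\nabla^2h(w+tJ)J\,dt
\]
into the stationarity condition. Let $q_J$ be the convolution of the measure
$(1+\xi_J)\mu$ with $b*\varphi_1$. Comparison with~\eqref{LY} gives
\[
 \ex L_ng(Y)=\Theta(g)-n\sum_Ja_J\int_0^1(1-t)
 \int\{q_J(y-tJ)-q(y)\}\,J^T\nabla^2g(y)J\,dy\,dt,
\]
where
\[
 \Theta(g):=\ex\Bigl\{\nabla h(W)^T\Bigl(A(W-nc)-\sum_JJQ_J(W)\Bigr)\Bigr\}
 +\ex\{\nabla g(Y)^TA(U+Z)\}.
\]
By~\eqref{factors}, $|\Theta(g_{\phi,T})|\le C(\beta+\sqrt{d/n})$. Put
$z_{J,t}:=\sqrt{q_J(\cdot-tJ)}-\sqrt q$, so that
$q_J(\cdot-tJ)-q=z_{J,t}^2+2\sqrt q\,z_{J,t}$. Then \eqref{identity} holds with
\[
 F:=-\int_0^1(1-t)\sum_Ja_Jz_{J,t}^2JJ^T\,dt,\qquad
 H:=-2\int_0^1(1-t)\sum_Ja_Jz_{J,t}JJ^T\,dt .
\]
Convolution does not increase Hellinger distance, and
$|\sqrt{1+\xi}-1|\le|\xi|$. Hence
$\|z_{J,t}\|_2\le\|\xi_Jm\|_2+\|J^T\nabla\sqrt q\|_2$, and \eqref{smooth} gives
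\[
 \sum_Ja_J\|z_{J,t}\|_2^2\le2\omega^2+MI(q)/2\le C(1+\kappa)^2\omega^2 .
\]
With $\Gamma:=(1+\kappa)\Jm\,\omega$, this shows that $\|F\|_1\le C\Gamma^2$. For any
matrix~$N$, we have
\[
 \sum_Ja_J(J^TNJ)^2\le\Jm^2\sum_Ja_J|NJ|^2\le M\Jm^2|N|^2 .
\]
By duality, $|\sum_Ja_Jz_{J,t}JJ^T|^2\le M\Jm^2\sum_Ja_Jz_{J,t}^2$, and so
$\|H\|_2\le C\Gamma$. We may assume that $\Gamma\le1$, and then
$\Lambda(\|F\|_1)\le C\Gamma$. The theorem follows from Proposition~\ref{cont},
\eqref{round} and~\eqref{smooth}.
\end{proof}

Consider now the process that jumps from $X$ to $X+J$ at rate $ng^J(X/n)$, where
$g^J(c)=a_J$, except that jumps out of the ball $\nS{X-nc}\le n\delta$ are
suppressed. Let $\Pi_n^\delta$ be any equilibrium distribution of this process on
the ball, and write $\Phi(x):=\sum_JJg^J(x)$.

\begin{theorem}\label{jump}
Suppose that, for some~$K$ and all~$x$ with $\nS{x-c}\le\delta$,
\begin{itemize}
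\item[\rm(a)] $(x-c)^T\Sg^{-1}\Phi(x)\le-\frac12\alpha\nS{x-c}^2$;
\item[\rm(b)] $|\Phi(x)-A(x-c)|\le K|x-c|^2$;
\item[\rm(c)] $0\le g^J(x)\le Ka_J$ for all~$J$, and
$\sum_Ja_J(g^J(x)/a_J-1)^2\le K|x-c|^2$.
\end{itemize}
Then
\[
 \dtv(\Pi_n^\delta,\DN)\le C(1+\kappa)(\sqrt d+\Jm)\sqrt{d/n},
\]
where $C$ depends only on $M$, $K$ and a lower bound for~$\delta$.
\end{theorem}

\begin{proof}
The bound is trivial unless $n$ exceeds a large multiple of $d(d+\Jm^2)$. So we may
assume that $n\ge d(d+\Jm^2)$, and that $\nS J\le n\delta/2$ for all~$J$. Let
$V(X):=\nS{X-nc}^2$, and let ${\mathcal A}$ be the generator of the unrestricted
process. On the ball, (a) and~(c) give ${\mathcal A}V\le-\alpha V+Cnd$. They also
give
\begin{align*}
 {\mathcal A}(V^2)&=2V{\mathcal A}V+n\sum_Jg^J(X/n)(\D_JV)^2\\
 &\le2V{\mathcal A}V+Cn(V+d\Jm^2)\ \le\ -2\alpha V^2+CndV+Cn^2 .
\end{align*}
Every suppressed jump would have increased~$V$, so these upper bounds also hold
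for the restricted process. Hence, for $W\sim\Pi_n^\delta$, we have
$\ex V(W)\le Cnd$ and $\ex V(W)^2\le Cn^2d^2$. The first inequality is
Condition~(i). The second shows that the probability that some jump from~$W$ is
suppressed is at most
\[
 \pr[V(W)>n^2\delta^2/4]\le Cd^2/n^2\le C/n .
\]
Apply Theorem~\ref{pairs}, with $Q_J$ the rates of the restricted process. Since
$\sum_Ja_J\le\sum_Ja_J|J|\le\tr\sigma^2\le Md$, it follows from (b) and~(c) that
$\beta\le Cdn^{-1/2}$ and $\omega^2\le Cd/n$.
\end{proof}

The elementary processes of [BLX1, Theorem~3.2] are built from a representation
$\sigma^2=\sum_Ja_JJJ^T$ such that $a_{-J}=a_J$ and
\begin{equation}\label{rep}
 \min_ja_{\ej}\ge\tfrac14\lambda_{\min}(\sigma^2),\qquad
 \max_{J,j}|J_j|\le1+R,\qquad
 R^2:=\frac{(d-1)\lambda_{\max}(\sigma^2)}{2\lambda_{\min}(\sigma^2)} .
\end{equation}
Its existence is deduced in [BLX1, Lemma~3.1] from a theorem of Tropp (2015). The
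rates are $g^{\ej}(x):=a_{\ej}+(A(x-c))_j$, and $g^J(x):=a_J$ for all other~$J$. The
radius satisfies
\[
 \delta\le\tilde\delta_0:=
 \min\bigl\{1,\ \lambda_{\min}(\sigma^2)/(24\|A\|\sqrt{\lambda_{\max}(\Sg)})\bigr\}.
\]
The bound~\eqref{rep} allows $\Jm$ to be of order~$d$. The following variant of
Tropp's theorem, proved in Section~\ref{pf-tropp}, gives shorter jumps.

\begin{lemma}\label{tropp}
The representation~\eqref{rep} can be chosen so that also $\Jm\le R+\sqrt d$.
\end{lemma}

\begin{theorem}\label{mainPi}
Let $W$ be as in Theorem~\ref{main}, and let $0<\delta\le\tilde\delta_0$. For the
elementary process built from Lemma~\ref{tropp},
\[
 \dtv(\Pi_n^\delta,\DN)\le Cdn^{-1/2}\qquad\mbox{and}\qquad
 \dtv(\law(W),\Pi_n^\delta)\le C\EE,
\]
where $C$ depends only on $M$, $v$, $\eta$ and a lower bound for~$\delta$. For any
other representation satisfying~\eqref{rep}, the same bounds hold with
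$Cd^{3/2}n^{-1/2}$ added.
\end{theorem}

\begin{proof}
Here $\Phi(x)=A(x-c)$, and $|A(x-c)|\le\lambda_{\min}(\sigma^2)/8$ on the ball. So
(a)--(c) of Theorem~\ref{jump} hold with $K=4M^3$, in view of \eqref{alpha}
and~\eqref{rep}, and $\kappa^2\le4M$. We have $\Jm\le C\sqrt d$ in the first case,
and $\Jm\le Cd$ in the second. Now combine Theorems \ref{jump} and~\ref{main},
using~\eqref{e1}.
\end{proof}

We can also remove the logarithm from Theorem~5.3 of [BLX1]. The hypotheses below
follow from their Assumptions G0--G4.

\begin{corollary}\label{general}
Fix $d$, $\JJ$ and functions $g^J$ that are positive and of class~$C^2$ near~$c$.
Suppose that $\Phi(c)=0$, that the eigenvalues of $A:=D\Phi(c)$ have negative real
parts, and that each~$\ej$ is a sum of elements of~$\JJ$. Then, for each
sufficiently small $\delta>0$,
\[
 \dtv(\Pi_n^\delta,\DN_d(nc,n\Sg))=O(n^{-1/2}).
\]
In particular, $\Pi_n^\delta$ is within $O(n^{-1/2})$ of the equilibrium
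distribution of the elementary process with the same $c$, $A$ and~$\sigma^2$.
\end{corollary}

\begin{proof}
We have $\kappa<\infty$. For small~$\delta$, conditions (a)--(c) of
Theorem~\ref{jump} follow from Taylor's theorem and~\eqref{alpha}.
\end{proof}

\begin{remark}
Theorem~\ref{pairs} also applies to a pair $(W,W')$ with equal marginal
distributions, if $W'-W$ takes finitely many values. One takes
$Q_J(w):=n\pr[W'-W=J\mid W=w]$ and $a_J:=\pr[W'-W=J]$. Then $\beta$ measures the
error in the linear regression of $W'-W$ on~$W$, and
$\omega^2=\sum_Ja_J^{-1}{\rm Var}\,\pr[W'-W=J\mid W]$. The result is a version of
[BLX2, Theorem~1.2] with variances in place of mean absolute deviations, and
without the logarithm. In the example of monochrome edges in a randomly coloured
regular graph, with at least three colours, it is shown in [BLX2] that
$\beta=0$, that $\omega^2=O(n^{-1})$ and that each~$\ej$ is a sum of jumps.
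Condition~(i) holds because the variances are $O(n)$. The error in that example is
therefore $O(n^{-1/2})$.
\end{remark}

\section{The sharpness of the bound}\label{sharp}

In this section, $c=0$, $A=-I$, $\sigma^2=2I$, $\Sg=I$ and $v=3$, so that we can
take $M=2$ for all~$d$. Thus $\tA h=n\sum_j\D_j^2h-w^T\D h$ and
$Lg=\tr\nabla^2g-x^T\nabla g$. We fix $0<\eta<\eta'$, and Condition~(iii) is
understood in its original, stronger form, as in Section~\ref{intro}. Constants
implied by $O(\cdot)$ may depend on $d$, $\eta$ and~$\eta'$. We also use $\gamma$
for the standard normal density.

\begin{theorem}\label{lower}
There is an absolute constant $c_*>0$, and for each $d\ge2$ a constant
$K=K(d,\eta,\eta')$, with the following property. Whenever
$\e_1,\e_{20},\e_{21},\e_{22}\in[Kn^{-1/2},1]$, there is a random vector~$W$
in~$\Z^d$ that satisfies Conditions {\rm(i)--(iii)} of Section~\ref{intro}, and for
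which
\[
 \dtv(\law(W),\DN)\ge c_*\min\{1,\EE\}.
\]
The same is true with $\Pi_n^\delta$ in place of~$\DN$, if $K$ may also depend
on~$\delta$.
\end{theorem}

Three of the four examples are constructed in~$\re^d$. They are transferred
to~$\Z^d$ by the next lemma, which is proved in Section~\ref{pf-disc}. Let $b_4$ be
the fourfold convolution of~$b$.

\begin{lemma}\label{disc}
Let $q$ be a smooth probability density such that
\[
 \int|x|^2q\le2d,\qquad\int(1+|x|)|\nabla q|=O(1),\qquad
 \int_{|x|>\eta\sqrt n/2}q=O(n^{-2}).
\]
Suppose that, for some $\theta_0,\theta_1,\theta_2\in[0,1]$ and all compactly
supported $g$ of class~$C^2$,
\[
 \Bigl|\int qLg\Bigr|\le\theta_0\|g\|_\infty+\theta_1\|\partial_1g\|_\infty
 +\theta_2\|\partial_1\partial_2g\|_\infty .
\]
Then, for large~$n$, the distribution $\mu(w):=\int q(x)b_4(\sqrt nx-w)\,dx$
satisfies {\rm(i)--(iii)}, with $\e_1=O(n^{-1/2})$ and
$\e_{2l}=\theta_l+O(n^{-1/2})$. Its second moment is $n\int|x|^2q+O(\sqrt n)$, and
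$\dtv(\mu,\DN)=\frac12\|q-\gamma\|_1+O(n^{-1/2})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{lower}]
For each of the four terms of~$\EE$, we find an admissible~$W$ whose distance
from~$\DN$ is at least an absolute constant times the minimum of that term and~$1$,
less $O(n^{-1/2})$. We then use the example that belongs to the largest term. All
errors of order~$n^{-1/2}$, including $\dtv(\Pi_n^\delta,\DN)$, are absorbed by
taking $K$ large; note that $n\ge K^2$. Below, $\e_*$ is a sufficiently small
absolute constant, and $K\ge1/\e_*$, so that $\e\ge n^{-1/2}$ in each case.

\medskip\noindent{\it The term in $\e_{21}$.}
Put $\e:=\e_*\e_{21}$ and $q:=\gamma(\cdot-\e e^{(1)})$. Then
$\int qLg=-\e\int q\,\partial_1g$ and $\frac12\|q-\gamma\|_1\ge\e/3$, and
Lemma~\ref{disc} applies with $\theta_1=\e$ and $\theta_0=\theta_2=0$.

\medskip\noindent{\it The term in $\e_{20}$.}
Put $\e:=\e_*\e_{20}$, $x_0:=\sqrt{d/\e}\,e^{(1)}$ and
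$T:=\min\{1/\e,\log(|x_0|/2)\}$, and let
\[
 q:=(1-\e T)\gamma+\e\int_0^T\gamma(\cdot-e^{-t}x_0)\,dt .
\]
The derivative in~$t$ of $\int\gamma(\cdot-e^{-t}x_0)\,g$ is
$\int\gamma(\cdot-e^{-t}x_0)\,Lg$. Hence $|\int qLg|\le2\e\|g\|_\infty$. Also
$\int|x|^2q\le d+\e|x_0|^2/2\le2d$, and the other conditions of Lemma~\ref{disc}
hold because $\e|x_0|\le\sqrt d$ and $|x_0|\le\sqrt d\,n^{1/4}$. Since
$e^{-t}|x_0|\ge2$ for $t\le T$, the half space $\{x_1>1\}$ shows that
\[
 \tfrac12\|q-\gamma\|_1\ge\tfrac23\e T
 =\tfrac23\min\{1,\tfrac12\e\log(d/(4\e))\}.
\]

\medskip\noindent{\it The term in $\e_{22}$.}
Put $\e:=\e_*\e_{22}$ and $a:=K_0\e$, where $K_0$ is a large absolute constant,
chosen before~$\e_*$. On~$\re^2$, let $\zeta$ be a smooth function, equal to~$1$ on
the unit disc and to~$0$ for $|x|\ge2$, and define
\[
 V(x):=\e\zeta(x)\log(|x|^2+a),\qquad u:=\partial_1\partial_2V .
\]
On the unit disc, $u=-4\e x_1x_2/(|x|^2+a)^2$, so that $|u|\le1/(2K_0)$. Elsewhere,
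$|u|$ is at most an absolute multiple of~$\e$. Hence $|u|$ is dominated by the
standard normal density on~$\re^2$ if $K_0$ is large, and $\int u=0$. Let $q$ be the
product of the sum of these two functions with the standard normal density
on~$\re^{d-2}$. Then $q\le2\gamma$. Also $|\nabla u|$ is at most an absolute multiple
of $\e(|x|^2+a)^{-3/2}$, whose integral is bounded. So $q$ satisfies the first three
conditions of Lemma~\ref{disc}.

Let $\bar g(x_1,x_2)$ be the normal average of~$g$ over the other coordinates.
Integration by parts gives
\[
 \int qLg=\int_{\re^2}(\tr\nabla^2V+x^T\nabla V)\,\partial_1\partial_2\bar g .
\]
The Laplacian of $\log(|x|^2+a)$ is $4a/(|x|^2+a)^2$, with integral~$4\pi$, and
$|x^T\nabla\log(|x|^2+a)|\le2$. Thus we can take $\theta_0=\theta_1=0$, and
$\theta_2$ equal to an absolute multiple of~$\e$, which is at most $\e_{22}/2$ if
$\e_*$ is small. On the other hand, using polar coordinates,
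\[
 \|q-\gamma\|_1\ge8\e\int_{\sqrt a}^1\frac{r^3\,dr}{(r^2+a)^2}
 \ge\e\log\frac1{K_0\e}\ge\e_*\e_{22}\log(e+1/\e_{22}).
\]

\medskip\noindent{\it The term in $\e_1$.}
This example uses the fact that the second order part of~$\tA$ annihilates certain
rapidly oscillating functions. Put $\e:=\e_*\min\{1,d\e_1\}$ and
$m:=\lfloor d/2\rfloor$. Divide $\re^d$ into $m$ slabs of equal normal measure, and
choose smooth functions $f_1,\dots,f_m$, with compact supports in the interiors of
different slabs, such that $0\le f_k\le\gamma/4$ and $\int f_k=1/(8m)$. With
$\vartheta_k(w):=\pi(w_{2k-1}-w_{2k})/2$ and $\D_j^*V(w):=V(w-\ej)-V(w)$, define
\[
 V_k(w):=\e n^{-d/2}f_k(w/\sqrt n)\cos\vartheta_k(w),\qquad
 u_k:=(\D_{2k-1}^*)^2V_k .
\]
The function $(\D_j^*)^2\cos\vartheta_k$ equals $-2\sin\vartheta_k$ for $j=2k-1$,
equals $2\sin\vartheta_k$ for $j=2k$, and vanishes otherwise. When differences are
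taken, the slowly varying factor in~$V_k$ contributes errors of order
$n^{-(d+1)/2}$, at $O(n^{d/2})$ points. Since $|\sin\vartheta_k|$ is alternately $0$
and~$1$, it follows that
\begin{equation}\label{osc}
 \|u_k\|_1=\frac\e{8m}+O(n^{-1/2}),\qquad
 \Bigl\|\sum_j(\D_j^*)^2V_k\Bigr\|_1=O(n^{-1/2}),
\end{equation}
and that $\|\D_ju_k\|_1=O(n^{-1/2})$ for $j\notin\{2k-1,2k\}$.

Let $\mu_0$ be obtained from $q=\gamma$ by Lemma~\ref{disc}, and put
$\mu:=\mu_0+\sum_ku_k$. Each~$u_k$ sums to zero. For large~$n$, their supports are
disjoint and $|u_k|\le\mu_0$. Hence $\mu$ is a probability distribution, and it
satisfies~(i) because $\mu\le2\mu_0$. It satisfies~(ii), since
\[
 \tfrac12\|\D_j\mu\|_1\le\e/(8m)+O(n^{-1/2})\le\e_1/2+O(n^{-1/2}).
\]
Writing $i=2k-1$ and summing by parts, we have
\[
 \sum_wu_k\,\tA h=n\sum_w\Bigl(\sum_j(\D_j^*)^2V_k\Bigr)\D_i^2h
 -\sum_w(\D_i^*V_k)\,\D_i(w^T\D h).
\]
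Only points with $|w|=O(\sqrt n)$ contribute. By~\eqref{osc}, the right hand side is
therefore $O(\sqrt n\,\|\D^2h\|+\|\D h\|)$. So (iii) holds with all three parameters
of order~$n^{-1/2}$. Finally, $\dtv(\mu,\DN)=\e/16+O(n^{-1/2})$.
\end{proof}

\section{Technicalities}\label{tech}

\subsection{Proof of Lemma~\ref{obstacle}}\label{pf-obstacle}

On the space of $d\times d$ matrix valued functions in $W^{1,2}(\gamma)$, define
\[
 {\mathfrak a}(\Psi,\Xi):=-\int\Bigl\{\sum_{j,k}(\nabla\Psi_{jk})^TB^T\nabla\Xi_{jk}
 +\ip\Psi{B^T\Xi+\Xi B}\Bigr\}\,d\gamma .
\]
This bilinear form is continuous, and \eqref{alpha} gives
${\mathfrak a}(\Psi,\Psi)\ge
\alpha\|\nabla\Psi\|_{2,\gamma}^2+2\alpha\|\Psi\|_{2,\gamma}^2$. For
polynomial~$\Xi$, we have
\begin{equation}\label{form}
 {\mathfrak a}(\Psi,\Xi)=-\int\ip\Psi{L\Xi+B^T\Xi+\Xi B}\,d\gamma .
\end{equation}

We use the Lions--Stampacchia theorem in the following form (Glowinski, 1984,
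Chapter~I, Theorem~4.1). Let ${\mathfrak a}$ be a continuous coercive bilinear form
on a Hilbert space, not necessarily symmetric. Let $j$ be a continuous convex
functional and $l$ a continuous linear functional. Then there is a~$\Psi$ such that
\[
 {\mathfrak a}(\Psi,\Xi-\Psi)+j(\Xi)-j(\Psi)\ge l(\Xi-\Psi)\qquad\mbox{for all }\Xi.
\]
Take $j(\Xi)=\lambda\|\Xi\|_{1,\gamma}$ and $l(\Xi)=\int\ip F\Xi\,d\gamma$. Replacing
$\Xi$ by $\Psi+\Xi$, and then by~$0$, shows that the functional
$l-{\mathfrak a}(\Psi,\cdot)$ is bounded by~$j$, with equality at~$\Psi$. Hence there
is a~$G$, with $|G|\le\lambda$, such that
\begin{equation}\label{weakeq}
 {\mathfrak a}(\Psi,\Xi)=\int\ip{F-G}\Xi\,d\gamma\qquad\mbox{for all }\Xi,
\end{equation}
and such that $G=\lambda\Psi/|\Psi|$ almost everywhere on $\Omega:=\{\Psi\ne0\}$.

Let a subscript~$k$ denote entrywise projection onto~$\HH_k$. By~\eqref{form},
\[
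 {\mathfrak a}(\Psi,\Psi_k)={\mathfrak a}(\Psi_k,\Psi_k)
 \ge\alpha(k+2)\|\Psi_k\|_{2,\gamma}^2 .
\]
So \eqref{weakeq} gives
$\alpha(k+2)\|\Psi_k\|_{2,\gamma}\le\|(F-G)_k\|_{2,\gamma}$, and thus
$\Psi\in W^{2,2}(\gamma)$. It follows that
\[
 F-G=-\Bigl(\sum_{i,j}B_{ij}\partial_i^*\partial_j\Psi+B\Psi+\Psi B^T\Bigr)
 \qquad\mbox{almost everywhere},
\]
and that $\psi:=\sum_{j,k}\partial_j^*\partial_k^*\Psi_{jk}$ belongs
to~$L^2(\gamma)$ and has mean zero. The weak gradient of a Sobolev function vanishes
almost everywhere on each of its level sets (Gilbarg \& Trudinger, 2001,
Lemma~7.7). Applying this twice, we see that $G=F$ and $\psi=0$ almost everywhere
outside~$\Omega$.

For a polynomial~$g$, we have
$\nabla^2Lg=L\nabla^2g+B^T\nabla^2g+(\nabla^2g)B$. Hence \eqref{weakeq}
and~\eqref{form} give
\[
 \int\ip{F-G}{\nabla^2g}\,d\gamma=-\int\ip\Psi{\nabla^2Lg}\,d\gamma
 =-\int\psi\,Lg\,d\gamma .
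\]
Every polynomial of mean zero is of the form~$Lg$, so that $\RR(F-G)=-\psi$. Thus
$\RR F=\RR G$ almost everywhere outside~$\Omega$.

Finally, take $\Xi=\Psi/(|\Psi|^2+t)^{1/2}$ in~\eqref{weakeq}, for $t>0$. This is
the gradient of a smooth convex function on~$\re^{d\times d}$, evaluated at~$\Psi$.
Let $(c_{\iota\iota'})$ be the Hessian of that function at~$\Psi$, indexed by the
matrix entries. It is bounded, symmetric and positive semi-definite. The gradient
terms in ${\mathfrak a}(\Psi,\Xi)$ therefore have integrand
\[
 -\tfrac12\sum_{\iota,\iota'}c_{\iota\iota'}
 (\nabla\Psi_\iota)^T(B+B^T)\nabla\Psi_{\iota'}\ \ge\ 0 .
\]
The remaining term is non-negative by~\eqref{alpha}, because $\Xi$ is pointwise a
positive multiple of~$\Psi$. Hence $\int\ip G\Xi\,d\gamma\le\int\ip F\Xi\,d\gamma$.
Letting $t\to0$ gives $\lambda\gamma(\Omega)\le\int_\Omega|F|\,d\gamma$. Since
$|G|=\lambda$ on~$\Omega$ and $G=F$ outside it, we also have
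$\|G\|_{1,\gamma}\le\|F\|_{1,\gamma}$.\hfill$\qed$

\subsection{Proof of Lemma~\ref{tropp}}\label{pf-tropp}

The case $d=1$ is immediate. Otherwise, let $\lambda_1\ge\dots\ge\lambda_d$ be the
eigenvalues of~$\sigma^2$, with orthonormal eigenvectors~$u_k$. Round each coordinate
of~$Ru_k$ independently to an adjacent integer, in such a way as to preserve its
mean, and call the result~$J^{(k)}$. Then $|J^{(k)}|\le R+\sqrt d$, and each
coordinate of~$J^{(k)}$ has modulus at most $R+1$. The matrix
$\ex\{J^{(k)}(J^{(k)})^T\}-R^2u_ku_k^T$ is diagonal, with entries in $[0,1/4]$. Hence
\[
 \sum_{k<d}(\lambda_k-\lambda_d)R^{-2}\,\ex\{J^{(k)}(J^{(k)})^T\}
 =\sigma^2-\lambda_dI+E,
\]
where $E$ is diagonal, with entries between $0$ and
$(d-1)\lambda_1/(4R^2)=\lambda_d/2$. The diagonal matrix $\lambda_dI-E$ is
represented by giving each~$\ej$ a weight of at least $\lambda_d/2$. Discard the zero
vector, and share each weight equally between $J$ and~$-J$.\hfill$\qed$

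\subsection{Proof of Lemma~\ref{disc}}\label{pf-disc}

Let $q_n(y):=n^{-d/2}q(y/\sqrt n)$, so that $\mu(w)=\int q_n(y)b_4(y-w)\,dy$ and
$\|\nabla q_n\|_1=O(n^{-1/2})$. The integer translates of~$b_4$ sum to~$1$. Hence
$W\sim\mu$ can be coupled to a vector with density~$q_n$ so that the two are within
distance $2\sqrt d$. This gives the statement about the second moment,
Condition~(i), and the bound $\pr[|W|>n\eta]=O(n^{-2})$. Condition~(ii) follows from
$\|\D_j\mu\|_1\le\|\partial_jq_n\|_1$.

Call $k$ a kernel if it is a probability density supported in $[-3,3]^d$ whose
integer translates sum to~$1$. For kernels $k$ and~$k'$, the Poincar\'e inequality on
the cubes $w+[-3,3]^d$ gives
\begin{equation}\label{poinc}
 \sum_w\Bigl|\int\psi(y)(k-k')(y-w)\,dy\Bigr|=O(\|\nabla\psi\|_1).
\end{equation}
It shows in the same way that $\mu*b$ and $\DN*b$ are within $O(n^{-1/2})$ in~$L^1$
of $q_n$ and~$\gamma_n$, respectively. This proves the formula for $\dtv(\mu,\DN)$.

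For finitely supported~$h$, put $g(y):=\sum_wh(w)b_4(y-w)$, a function of
class~$C^2$. Differentiating the spline and summing by parts, we find kernels $k_j$
and~$k_{jl}$ such that
\[
 \partial_jg=\sum_w\D_jh(w)k_j(\cdot-w),\qquad
 \partial_j\partial_lg=\sum_w\D_j\D_lh(w)k_{jl}(\cdot-w).
\]
So $g$, $\partial_jg$ and $\partial_j\partial_lg$ are bounded by the suprema of
$|h|$, $|\D_jh|$ and $|\D_j\D_lh|$. Apply~\eqref{poinc} with $\psi=q_n$, and with
$\psi=y_jq_n$, for which $\|\nabla\psi\|_1=O(1)$. Since $|y_j-w_j|\le2$ on the support
of $b_4(\cdot-w)$, we obtain
\[
 \ex\tA h(W)=\int q_nL_ng+O(\sqrt n\,\|\D^2h\|_\infty+\|\D h\|_\infty).
\]
By the hypothesis on~$q$, applied to $g(\sqrt n\,\cdot)$, this proves~(iii) with the
stated parameters, but without the indicator and with maxima taken over all
of~$\Z^d$.

To localize, choose a smooth function $0\le\zeta\le1$ that is equal to~$1$ near
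$\{|x|\le\eta\}$ and has compact support in $\{|x|<\eta'\}$. Given any~$h$, put
$h'(w):=\zeta(w/n)h(w)$, and let $\|\cdot\|$ denote the local norms of
Section~\ref{intro}. For large~$n$, we have $\tA h=\tA h'$ on $\{|w|\le n\eta\}$. The
entries of $\D h'$ and~$\D^2h'$ are bounded on~$\Z^d$ by
\[
 \|\D h\|+O(n^{-1}\|h\|)\qquad\mbox{and}\qquad
 \|\D^2h\|+O(n^{-1}\|\D h\|+n^{-2}\|h\|),
\]
respectively. Finally, $\|\tA h'\|_\infty=O(n\|h\|)$, so that the event
$\{|W|>n\eta\}$ contributes $O(n^{-1}\|h\|)$ to $\ex\tA h'(W)$. Applying the global
inequality to~$h'$ thus gives~(iii), with each parameter increased by
$O(n^{-1/2})$.\hfill$\qed$

\end{document}
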